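\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Lip}{Lip}

\title{A Short Proof of the Invariant Manifold Theorem\\ for the Thin Film Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seis and Winkler showed that solutions of the thin film equation with linear mobility near the Smyth--Hill profile approach finite-dimensional invariant manifolds at any prescribed rate, and they deduced sharp mode-by-mode asymptotics. We give a short proof of both theorems, in every dimension and for small Lipschitz data. It uses a norm that measures the tail of the eigenfunction expansion. In this norm the nonlinearity is Lipschitz and maximal regularity is elementary, so that a single contraction yields the manifold and the approximating solutions.
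\end{abstract}

\section{Introduction}

This note is concerned with the thin film equation with linear mobility,
\begin{equation}\label{TFE}
\partial_\tau u+\nabla\cdot(u\nabla\Delta u)=0\quad\text{in }\R^N.
\end{equation}
Here $u\ge0$ is the height of a droplet that meets the substrate at zero contact angle. The support of $u$ moves, which makes \eqref{TFE} a free boundary problem. The model for its spreading is the self-similar solution of Smyth and Hill \cite{SH}.

Convergence to that solution was proved by Carrillo and Toscani \cite{CT} for $N=1$, and by Matthes, McCann and Savar\'e \cite{MMS} in all dimensions. The linearized equation was diagonalized in \cite{BW,MS}, and Seis \cite{S18} established well-posedness for Lipschitz perturbations. On this basis, Seis and Winkler \cite{SW} constructed invariant manifolds of arbitrarily high order and determined the rate of convergence when the first modes are inactive. Their construction follows the one for the porous medium equation in \cite{S15}; see \cite{CS} for fast diffusion. We know of no other proof of their results.

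Most of the work in \cite{SW} comes from the truncation that makes the dynamics global. The nonlinearity is cut off pointwise, in terms of derivatives up to third order. This calls for new Carleson-type estimates for the original equation and for an $L^q$ regularity bootstrap for the truncated one. Both are needed to pass between the Hilbert space, in which a manifold and a foliation are built for the time-one map, and the uniform norms, in which the cut-off can be removed.

We carry out the whole construction in one Banach space $X$, whose norm measures the decay of the tail of the eigenfunction expansion. The linear equation gains four derivatives in this scale, uniformly in time, by a one-line computation. The nonlinearity loses only four, because the weighted Sobolev norms adapted to the boundary are, up to constants, diagonal in the eigenbasis. We may therefore truncate with the radial retraction onto a small ball of $X$. The truncated equation needs no regularity theory, and neither time-one maps nor foliations appear. Apart from textbook facts, the only input is the well-posedness theorem of \cite{S18}, which defines the flow and on which \cite{SW} rests as well. No lemma of \cite{SW} is used.

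Several of the ideas are borrowed. Maximal regularity in real interpolation spaces, of which $X$ is an instance, is due to Da Prato and Grisvard \cite{DG}. Da Prato and Lunardi \cite{DL} combined it with the Lyapunov--Perron method for fully nonlinear equations. The approximating solution is obtained from a problem on the whole time axis, as in the theory of inertial manifolds \cite{Mi,Z}. Weighted Sobolev scales like ours were used for one-dimensional thin films in \cite{GKO,G,GI}. The behavior of orthogonal polynomials on the ball under differentiation is known in approximation theory \cite{F,PX}. The doubling of decay rates in the last section also occurs in \cite{SW}. What we add is the observation that these tools fit the multidimensional free boundary problem, together with the estimates of Section \ref{S3} that show it.

\medskip
\textbf{Organization of the paper.} Section \ref{S2} recalls the perturbation equation and states the two theorems. In Section \ref{S3} we estimate the nonlinearity and prove that Lipschitz data are smoothed. The truncated equation is solved in Section \ref{S4}. Section \ref{S5} constructs the manifolds, and Section \ref{S6} derives the asymptotics. Two weighted inequalities are proved in the appendix.

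\section{New variables and main results}\label{S2}

In self-similar variables $(t,x,v)$, the Smyth--Hill solution is $\frac14(1-|x|^2)_+^2$. Let $B$ be the unit ball and $\rho(z)=\frac12(1-|z|^2)$. The substitution $x=(1+w)z$, $v=\rho^2(1+w)^4$ fixes the free boundary and leads to the \emph{perturbation equation} of \cite{S18,SW},
\begin{equation}\label{PE}
\partial_tw+Aw=f[w]\quad\text{in }(0,\infty)\times B,
\end{equation}
where
\[
A=\L^2+N\L,\qquad \L=-\rho\Delta+2z\cdot\nabla,\qquad f[w]=\rho^{-1}\nabla\cdot(\rho^2F[w])+\rho F[w].
\]
The entries of $F[w]$ are sums of entries of $\rho\nabla^3w\otimes\nabla w$, $\rho\nabla^2w\otimes\nabla^2w$, $\nabla^2w\otimes\nabla w$ and $\nabla w\otimes\nabla w$. Their coefficients are polynomials in $z$, $\nabla w$ and $(1+w+z\cdot\nabla w)^{-1}$.

We record this structure as follows. A \emph{monomial of order $d$} is an expression
\begin{equation}\label{mono}
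\frac{p(z)\,\rho^j}{(1+w+z\cdot\nabla w)^{\kappa}}\prod_{i=1}^n\partial^{\alpha_i}\partial_{k_i}w,
\qquad n\ge2,\quad 0\le j\le2,\quad\sum_{i=1}^n|\alpha_i|\le j+d,
\end{equation}
with a polynomial $p$ and $\kappa\in\N_0$. By the product rule, its first derivatives are sums of monomials of order $d+1$, with no larger $j$. Now $F$ consists of monomials of order one with $j\le1$, and $f=\rho\nabla\cdot F-2z\cdot F+\rho F$. Hence \emph{$f[w]$ is a finite sum of monomials of order one}. In particular, $f$ vanishes on constants.

Let $\la\cdot,\cdot\ra$ and $\|\cdot\|$ be the inner product and norm of $L^2(\rho)=L^2(B,\rho\,dz)$. This space has an orthogonal basis of polynomial eigenfunctions of $\L$, and the distinct eigenvalues of $A$ are integers
\[
0=\mu_0<\mu_1=2N+4<\mu_2<\dots
\]
of finite multiplicity; see \cite{MS}, or \eqref{ev} below. We write $\Pi_k$ for the orthogonal projection onto the eigenspace of $\mu_k$. The range of $\Pi_0$ consists of the constants. In estimates $a\lesssim b$, the constant may depend on $N$ and on fixed indices and rates, but not on the functions or on time.

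The flow is provided by the following result.

\begin{theorem}[{\cite[Theorems 1 and 2]{S18}}]\label{Seis}
There is $\eps_*>0$ such that, whenever $\|g\|_{W^{1,\infty}}\le\eps_*$, equation \eqref{PE} has a solution $w(t)=S^t(g)$ with initial datum $g$ that is smooth on $(0,\infty)\times\overline B$ and satisfies
\begin{equation}\label{lip}
\sup_{t\ge0}\|S^t(g)\|_{W^{1,\infty}}\lesssim\|g\|_{W^{1,\infty}}.
\end{equation}
It coincides with any classical solution $w$ that has the same initial datum and obeys
\begin{equation}\label{class}
\|w(t)\|_{L^\infty}+(1+t)\big(\|\partial_tw(t)\|_{L^\infty}+\|\nabla w(t)\|_{C^3}\big)\le\eps_*\quad\text{for all }t\ge0.
\end{equation}
\end{theorem}

In \cite{S18}, uniqueness is proved in a larger class, a small ball of $L^\infty(W^{1,\infty})\cap X(p)$. The seminorm of $X(p)$ consists of space-time $L^p$ averages of $\partial_tw$, $\nabla^2w$, $\rho\nabla^3w$ and $\rho^2\nabla^4w$, with weights of size at most $C(1+t)$. It is therefore controlled by \eqref{class}.

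The first main result is \cite[Theorem 3.1]{SW}. In our version, $\eps_0$ does not depend on $K$.

\begin{theorem}\label{modes}
There is $\eps_0>0$ with the following property. Let $\|w_0\|_{W^{1,\infty}}\le\eps_0$, $w(t)=S^t(w_0)$ and $K\in\N_0$. If
\begin{equation}\label{inactive}
\lim_{t\to\infty}e^{\mu_kt}\,\Pi_kw(t)=0\quad\text{for }k=0,\dots,K,
\end{equation}
then $\|w(t)\|_{W^{1,\infty}}\lesssim e^{-\mu_{K+1}t}\|w_0\|_{W^{1,\infty}}$ for all $t\ge0$.
\end{theorem}

The second one involves the Hilbert space $H$ and the space $W$ given by
\[
\|w\|_H^2=\|w\|^2+\|\sqrt\rho\,\nabla w\|^2,\qquad
\|w\|_W=\|w\|_{W^{1,\infty}}+\|\rho\nabla^2w\|_{L^\infty}+\|\rho^2\nabla^3w\|_{L^\infty}.
\]
Given $K$, let $P_c=\Pi_0+\dots+\Pi_K$, let $E_c$ be its range, and let $E_s$ be the orthogonal complement of $E_c$ in $H$. Since the inner product of $H$ is $\la(1+\L)\,\cdot\,,\cdot\ra$, we have $E_s=H\cap\ker P_c$. The next statement is \cite[Theorem 3.2]{SW}, except that $g$ need only be small in $W^{1,\infty}$ rather than in $W$.

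\begin{theorem}\label{manifolds}
Let $K\in\N_0$ and $\mu\in(\mu_K,\mu_{K+1})$. There are $\eps>\eps_0>0$ and a Lipschitz map $\theta:E_c\to E_s$, differentiable at zero with $\theta(0)=0$ and $D\theta(0)=0$, such that
\[
W^c_{loc}=\{g=\xi+\theta(\xi):\ \xi\in E_c,\ \|g\|_H\le\eps\}
\]
has the following properties.
\begin{enumerate}
\item If $g\in W^c_{loc}$ and $\|g\|_H\le\eps_0$, then $S^t(g)\in W^c_{loc}$ for all $t\ge0$.
\item If $\|g\|_{W^{1,\infty}}\le\eps_0$, there is exactly one $\tilde g\in W^c_{loc}$ with
\[
\|S^t(g)-S^t(\tilde g)\|_W\lesssim e^{-\mu t}\quad\text{for all }t\ge1.
\]
\end{enumerate}
\end{theorem}

The consequences for the height $u$ are drawn in \cite[Sections 2 and 4]{SW} and are not repeated here.

\section{Estimates for the perturbation equation}\label{S3}

\subsection{Sobolev norms and smoothing}

For $m\in\N_0$ and $\sigma\ge0$, set
\[
\|u\|_{m,\sigma}^2=\sum_{j\le m}\int_B|\nabla^ju|^2\rho^\sigma\,dz,\qquad |u|_m=\|(1+A)^{m/4}u\|.
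\]
We shall use the following inequalities of Hardy and Moser type, which are proved in the appendix:
\begin{align}
\|u\|_{m,\sigma}&\lesssim\|u\|_{m+1,\sigma+2},\label{hardy}\\
\Big\|\prod_{i}\partial^{\alpha_i}u_i\Big\|_{0,\sigma}&\lesssim\sum_i\|u_i\|_{m,\sigma}\prod_{i'\ne i}\|u_{i'}\|_{L^\infty}
\qquad\text{if }\sum_i|\alpha_i|\le m\text{ and }\sigma>0.\label{moser}
\end{align}
All the elliptic theory that we need is contained in the first lemma.

\begin{lemma}\label{norms}
For $m\in\N_0$ and $u\in C^\infty(\overline B)$, we have $|u|_m\sim\|u\|_{m,m+1}$.
\end{lemma}

\begin{proof}
By density, we may assume that $u$ is a polynomial. For $\sigma\ge1$, let $\la\cdot,\cdot\ra_\sigma$ be the inner product of $L^2(\rho^\sigma)$ and let $\L_\sigma=-\rho\Delta+(\sigma+1)z\cdot\nabla$. Then $\L_1=\L$ and
\[
\la\L_\sigma u,v\ra_\sigma=\la\nabla u,\nabla v\ra_{\sigma+1}.
\]
Under $\la\cdot,\cdot\ra_\sigma$, the polynomials are the orthogonal sum of the spaces $V^\sigma_{n,l}$, $n-l\in2\N_0$; see \cite[Chapter 5]{DX}. Here $V^\sigma_{n,l}$ consists of the polynomials $q(|z|^2)Z(z)$ of degree $n$ that are orthogonal to all polynomials of lower degree, where $Z$ is harmonic and homogeneous of degree $l$. The operator $\L_\sigma$ is symmetric, does not raise the degree, and preserves the factor $Z$. It therefore acts on $V^\sigma_{n,l}$ as a scalar, which we read off from the leading term $|z|^{n-l}Z$:
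\begin{equation}\label{ev}
\lambda^\sigma_{n,l}=(\sigma+1)n+\tfrac12(n-l)(n+l+N-2)\sim n(n-l+1).
\end{equation}

Next we observe that
\begin{equation}\label{shift}
\partial_iV^\sigma_{n,l}\subset V^{\sigma+1}_{n-1,l-1}\oplus V^{\sigma+1}_{n-1,l+1},
\end{equation}
where spaces with inadmissible indices are trivial. Indeed, if $\psi\in V^\sigma_{n,l}$ and $\deg\phi<n-1$, then
\[
\la\partial_i\psi,\phi\ra_{\sigma+1}=\la\psi,(\sigma+1)z_i\phi-\rho\,\partial_i\phi\ra_\sigma=0.
\]
Moreover, $z_iZ$ and $\partial_iZ$ contain only spherical harmonics of degrees $l\pm1$.

Consider now the forms $a_j(u,v)=\la\nabla^ju,\nabla^jv\ra_{j+1}$. The spaces $V^1_{n,l}$ are mutually orthogonal for each $a_j$. For different $n$, this follows from \eqref{shift}. For equal $n$, note that $a_j$ is invariant under rotations. The angular Laplacian is thus symmetric for $a_j$, and its eigenvalues $-l(l+N-2)$ separate the spaces.

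Let $\psi\in V^1_{n,l}$, $\lambda=\lambda^1_{n,l}$ and $j<\min\{n,m\}$. By \eqref{shift}, the entries of $\nabla^j\psi$ lie in the sum of the spaces $V^{j+1}_{n-j,l'}$ with $|l'-l|\le j$. By \eqref{ev}, the eigenvalues of $\L_{j+1}$ on these spaces are comparable to $\lambda$, uniformly in $n$ and $l$. Hence
\[
a_{j+1}(\psi,\psi)=\la\L_{j+1}\nabla^j\psi,\nabla^j\psi\ra_{j+1}\sim\lambda\,a_j(\psi,\psi).
\]
It follows that $\sum_{j\le m}a_j(\psi,\psi)\sim(1+\lambda)^m\|\psi\|^2\sim|\psi|_m^2$. This includes the case $n<m$, in which $\lambda$ is bounded. By orthogonality, $\sum_{j\le m}a_j(u,u)\sim|u|_m^2$. Finally, this sum is at least $\|u\|_{m,m+1}^2$ because $\rho\le1$, and \eqref{hardy} gives $a_j(u,u)\le\|u\|_{j,j+1}^2\lesssim\|u\|_{m,m+1}^2$.
\end{proof}

\begin{lemma}\label{tame}
Let $m\in\N_0$ and $u,v,w\in C^\infty(\overline B)$. Let $D=\rho^j\partial^\alpha$ with $0\le j\le2$ and $|\alpha|\le j+2$. Then
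\begin{align}
\|u\|_{C^4}&\lesssim|u|_{N+11},\label{embed}\\
|uv|_m&\lesssim\|u\|_{L^\infty}|v|_m+|u|_m\|v\|_{L^\infty},\label{prod}\\
|Dw|_m&\lesssim|w|_{m+4},\label{D}\\
|f[w]|_m&\lesssim\|\nabla w\|_{L^\infty}|w|_{m+4}\qquad\text{if }\|w\|_{W^{1,\infty}}\le\tfrac12.\label{ftame}
\end{align}
\end{lemma}

\begin{proof}
We use Lemma \ref{norms} throughout. With $k=5+\lfloor N/2\rfloor$, Sobolev's inequality and \eqref{hardy} give $\|u\|_{C^4}\lesssim\|u\|_{k,0}\lesssim\|u\|_{2k+1,2k+2}$, whence \eqref{embed}. Estimate \eqref{prod} follows from \eqref{moser}. For the remaining two, note that \eqref{hardy} implies
\begin{equation}\label{three}
\|w\|_{m+2+j,\,m+1+2j}\lesssim\|w\|_{m+4,m+5}\sim|w|_{m+4}\qquad\text{for }j=0,1,2.
\end{equation}
The derivatives of $Dw$ up to order $m$ are sums of terms $p(z)\rho^i\partial^\beta w$ with $i\le2$ and $|\beta|\le m+2+i$. So \eqref{three} proves \eqref{D}. The derivatives of $f[w]$ up to order $m$ are sums of monomials \eqref{mono} of order $m+1$, whose denominators are bounded below. By \eqref{moser}, the $L^2(\rho^{m+1})$ norm of such a monomial is at most
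\[
C\|\nabla w\|_{L^\infty}^{n-1}\,\|\nabla w\|_{m+1+j,\,m+1+2j}.
\]
As $n\ge2$, \eqref{three} proves \eqref{ftame}.
\end{proof}

From now on we fix $s=N+12$. The tame estimate \eqref{ftame} makes the smoothness in Theorem \ref{Seis} quantitative.

\begin{proposition}\label{smoothing}
If $\|g\|_{W^{1,\infty}}$ is sufficiently small, then $|S^t(g)|_{s+4}\lesssim\|g\|_{W^{1,\infty}}$ for all $t\ge1$.
\end{proposition}

\begin{proof}
Let $w(t)=S^t(g)$, $\eta=\|g\|_{W^{1,\infty}}>0$ and $m=s+4$. For $t>0$, we test \eqref{PE} with $(1+A)^{m/2}w$ and use \eqref{ftame} and \eqref{lip}:
\[
\frac12\frac{d}{dt}|w|_m^2+|w|_{m+2}^2\le|w|_m^2+|f[w]|_{m-2}|w|_{m+2}\le|w|_m^2+C\eta|w|_{m+2}^2.
\]
We absorb the last term. By H\"older's inequality and \eqref{lip}, $|w|_m^{m+2}\le|w|_{m+2}^m\|w\|^2\lesssim\eta^2|w|_{m+2}^m$. Thus $y=|w|_m^2/\eta^2$ satisfies $y'\le2y-cy^{1+2/m}$ with $c>0$. Wherever $y^{2/m}\ge4/c$, this gives $(y^{-2/m})'\ge c/m$. Therefore $y(t)^{2/m}\le\max\{4/c,\,m/(ct)\}$ for all $t>0$.
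\end{proof}

\subsection{Tail norms}

For $\Lambda\ge1$, let $Q_\Lambda$ be the sum of all $\Pi_k$ with $1+\mu_k\ge\Lambda^4$. Set
\[
[u]_r=\sup_{\Lambda\ge1}\Lambda^r\|Q_\Lambda u\|,\qquad\|u\|_X=[u]_{s+4},\qquad\|u\|_Y=[u]_s.
\]
Let $X\subset Y$ be the Banach spaces of all $u\in L^2(\rho)$ for which these norms are finite. Both contain the polynomials. Clearly $[u]_r\le|u|_r$, and summing over dyadic ranges of eigenvalues gives
\begin{equation}\label{dyadic}
|Q_\Lambda u|_m\lesssim\Lambda^{m-r}[u]_r\quad(0\le m<r),\qquad
|(1-Q_\Lambda)u|_m\lesssim\Lambda^{m-r}[u]_r\quad(m>r).
\end{equation}
By \eqref{dyadic} with $m=s-1$ and \eqref{embed}, eigenfunction expansions converge in $C^4(\overline B)$, uniformly on bounded subsets of $Y$. In particular,
\begin{equation}\label{chain}
\|u\|\le\|u\|_H\lesssim\|u\|_W\lesssim\|u\|_{C^4}\lesssim\|u\|_Y\le\|u\|_X.
\end{equation}

\begin{proposition}\label{flip}
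There is $\delta_*>0$ such that $f$ maps the ball $\{\|w\|_X\le\delta_*\}$ into $Y$, and on this ball
\[
\|f[w]-f[\tilde w]\|_Y\lesssim(\|w\|_X+\|\tilde w\|_X)\|w-\tilde w\|_X.
\]
\end{proposition}

\begin{proof}
Given $\Lambda\ge1$, split every function as $u=u'+u''$ with $u''=Q_\Lambda u$. Then $u'$ is a polynomial, and $\|u'\|_{L^\infty}\lesssim\|u'\|_Y\le\|u\|_Y$. From \eqref{prod}, \eqref{D} and \eqref{dyadic} we obtain
\begin{align*}
\|Q_\Lambda(uv)\|&\le\Lambda^{-s-1}|u'v'|_{s+1}+\|u''v+u'v''\|\lesssim\Lambda^{-s}\|u\|_Y\|v\|_Y,\\
\|Q_\Lambda Dw\|&\lesssim\Lambda^{-s-1}|w'|_{s+5}+|w''|_4\lesssim\Lambda^{-s}\|w\|_X.
\end{align*}
Here \eqref{D} with $m=0$ applies to $w''$ because its expansion converges in $C^4(\overline B)$. Thus $Y$ is a Banach algebra, and every $D$ as in Lemma \ref{tame} is bounded from $X$ to $Y$.

In a monomial \eqref{mono} of order one, attach the weight $\rho^{|\alpha_i|-1}$ to each factor with $\alpha_i\ne0$. This uses at most $j$ powers of $\rho$. The monomial thereby becomes a product of a polynomial, at least two factors of the form $Dw$, and a power of $(1+w+z\cdot\nabla w)^{-1}$. For small $\|w\|_X$, the last function is given by a Neumann series in $Y$. So $f$ is a convergent power series from $X$ to $Y$ without constant or linear term, and the claim follows.
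\end{proof}

\section{The truncated problem}\label{S4}

We begin with the linear equation. Let $h$ be locally bounded in $Y$. By a \emph{solution} of $\partial_tu+Au=h$ on an interval, we mean a locally bounded $X$-valued function whose components $\Pi_ku$ are locally absolutely continuous and satisfy $\frac d{dt}\Pi_ku+\mu_k\Pi_ku=\Pi_kh$. Since its expansion converges locally uniformly in time, a solution is continuous with values in $C^4(\overline B)$. A \emph{solution with jump $x$} is a function on $\R$ that is a solution on $(-\infty,0)$ and on $[0,\infty)$ and satisfies $\Pi_ku(0)-\Pi_ku(0-)=\Pi_kx$ for all $k$.

For $\nu\in\R$, let $X_\nu$ be the Banach space of measurable functions $u:\R\to L^2(\rho)$ with
\[
\|u\|_{X_\nu}=\sup_{t\in\R}e^{\nu t}\|u(t)\|_X<\infty,
\]
and define $Y_\nu$ likewise. If $\nu$ is not an eigenvalue of $A$, we introduce the Green's function
\[
\Gamma_\nu(t)=\sum_{\mu_k>\nu}e^{-\mu_kt}\Pi_k\quad(t\ge0),\qquad
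\Gamma_\nu(t)=-\sum_{\mu_k<\nu}e^{-\mu_kt}\Pi_k\quad(t<0).
\]

\begin{lemma}[Maximal regularity]\label{linear}
Suppose that $\nu$ is not an eigenvalue of $A$, and let $x\in X$ and $h\in Y_\nu$. Then $u=\Gamma_\nu x+\Gamma_\nu*h$ is the only solution of $\partial_tu+Au=h$ with jump $x$ that lies in $X_\nu$, and
\[
\|u\|_{X_\nu}\le\|x\|_X+C_\nu\|h\|_{Y_\nu}.
\]
\end{lemma}

\begin{proof}
Choose $c>0$ with $|\mu_k-\nu|\ge c(1+\mu_k)$ for all $k$. Then $e^{\nu t}\|Q_\Lambda\Gamma_\nu(t)x\|\le e^{-c\Lambda^4|t|}\|Q_\Lambda x\|$. This bounds the first term, and for the second it gives
\[
e^{\nu t}\|Q_\Lambda(\Gamma_\nu*h)(t)\|\le\int_\R e^{-c\Lambda^4|t-\tau|}\,d\tau\;\Lambda^{-s}\|h\|_{Y_\nu}=\frac2c\,\Lambda^{-s-4}\|h\|_{Y_\nu}.
\]
The equation and the jump are checked component by component. Uniqueness holds because $e^{(\nu-\mu_k)t}$ is unbounded on $\R$ for every $k$.
\end{proof}

For $0<\delta\le\min\{1,\delta_*\}$, the truncated equation is
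\begin{equation}\label{TE}
\partial_tw+Aw=f_\delta[w],\qquad f_\delta[w]=f\big[\min\{1,\delta/\|w\|_X\}\,w\big].
\end{equation}
It agrees with \eqref{PE} as long as $\|w\|_X\le\delta$. The radial retraction onto a ball is $2$-Lipschitz in any normed space. So by Proposition \ref{flip}, the map $f_\delta:X\to Y$ satisfies
\begin{equation}\label{fdelta}
\Lip(f_\delta)\le C\delta,\qquad\|f_\delta[w]\|_Y\le C\min\{1,\|w\|_X\}^2,
\end{equation}
with $C$ independent of $\delta$, and it vanishes on constants. It also preserves measurability in time: $\|\cdot\|_X$ is lower semicontinuous on $L^2(\rho)$, and on bounded subsets of $X$, convergence in $L^2(\rho)$ implies convergence in $C^4(\overline B)$.

Given $\mu\in(\mu_K,\mu_{K+1})$, we fix $\delta$ so small that
\begin{equation}\label{gap}
C_\nu\Lip(f_\delta)\le\tfrac12\quad\text{for }\nu\in\{-1,1,\mu\}.
\end{equation}
The next lemma is the only fixed point argument in the paper.

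\begin{lemma}\label{fixed}
Let $\nu\in\{-1,\mu\}$, let $I$ be an interval, and let $b:\R\to X$ be measurable in $L^2(\rho)$. For each $x\in X$, the equation
\[
\partial_tu+Au=\one_I\big(f_\delta[b+u]-f_\delta[b]\big)
\]
has exactly one solution $u\in X_\nu$ with jump $x$. The map $x\mapsto u$ is $2$-Lipschitz from $X$ to $X_\nu$ and sends $0$ to $0$.
\end{lemma}

\begin{proof}
By Lemma \ref{linear}, the solutions are the fixed points of
\[
u\mapsto\Gamma_\nu x+\Gamma_\nu*\big(\one_I(f_\delta[b+u]-f_\delta[b])\big).
\]
By \eqref{gap}, this map is a $\frac12$-contraction of $X_\nu$. It is $1$-Lipschitz in $x$, and it fixes $u=0$ when $x=0$.
\end{proof}

\begin{lemma}\label{forward}
Every $g\in X$ is the initial datum of a solution of \eqref{TE} on $[0,\infty)$. Every such solution $w$ satisfies
\begin{equation}\label{stable}
\|w(t)\|_X\lesssim\|g\|_X,\qquad\|(1-\Pi_0)w(t)\|_X+\|f_\delta[w(t)]\|_Y\lesssim e^{-t}\|g\|_X.
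\end{equation}
Moreover, there is $\delta'>0$ such that $w(t)=S^t(g)$ for all $t\ge0$ whenever $\|g\|_X\le\delta'$.
\end{lemma}

\begin{proof}
For existence, apply Lemma \ref{fixed} with $\nu=-1$, $I=[0,\infty)$, $b=0$ and $x=g$. Since $\Gamma_{-1}$ vanishes for $t<0$, so does the solution, and its value at $t=0$ is $g$.

Let $w$ be any solution and $P=1-\Pi_0$. As $\mu_0<1<\mu_1$, Duhamel's formula on $[0,T]$ reads
\[
Pw=\Gamma_1g+\Gamma_1*\big(\one_{[0,T]}Pf_\delta[w]\big).
\]
Because $f_\delta[\Pi_0w]=0$, we have $\|f_\delta[w]\|_Y\le\Lip(f_\delta)\|Pw\|_X$. By Lemma \ref{linear} and \eqref{gap}, the finite number $M=\sup_{[0,T]}e^t\|Pw(t)\|_X$ therefore obeys $M\le\|g\|_X+M/2$. This proves the second bound in \eqref{stable}. The first follows by integrating $\frac d{dt}\Pi_0w=\Pi_0f_\delta[w]$.

If $\|g\|_X$ is small, then $\|w(t)\|_X\le\delta$ for all $t$. Being continuous in $C^4(\overline B)$, $w$ is then a classical solution of \eqref{PE}. By \eqref{stable}, \eqref{chain} and the equation $\partial_tw=f[w]-APw$, it satisfies \eqref{class}. Hence $w(t)=S^t(g)$ by Theorem \ref{Seis}.
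\end{proof}

\section{Dynamical system arguments}\label{S5}

We call a solution $v$ of \eqref{TE} on $\R$ \emph{slow} if $\sup_{t\le0}e^{\mu t}\|v(t)\|_X<\infty$, and we set
\[
\M=\{v(0):\ v\text{ is slow}\}.
\]
Time translates of slow solutions are slow. A slow solution therefore lies in $\M$ at all times.

\begin{proposition}[Center manifold]\label{center}
The set $\M$ is the graph of a map $\theta:E_c\to E_s\cap X$ that is $2$-Lipschitz with respect to $\|\cdot\|_X$. There is $\gamma>1$ such that $\|\theta(\xi)\|_X\lesssim\|\xi\|_X^\gamma$ for all $\xi\in E_c$.
\end{proposition}

\begin{proof}
For $\xi\in E_c$, let $u_\xi\in X_\mu$ be the solution of
\begin{equation}\label{back}
\partial_tu+Au=\one_{(-\infty,0)}f_\delta[u]\quad\text{with jump }-\xi
\end{equation}
given by Lemma \ref{fixed}, and define $\theta(\xi)=u_\xi(0)$. This map is $2$-Lipschitz. Since $\Gamma_\mu(0)\xi=0$, we have
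\begin{equation}\label{theta}
\theta(\xi)=\int_{-\infty}^0\Gamma_\mu(-\tau)f_\delta[u_\xi(\tau)]\,d\tau\in E_s.
\end{equation}

We have $u_\xi(0-)=\xi+\theta(\xi)$. Continuing $u_\xi|_{(-\infty,0)}$ from this point by Lemma \ref{forward} gives a slow solution, so $\xi+\theta(\xi)\in\M$. Conversely, let $v$ be slow and $\xi=P_cv(0)$. The function that equals $v(t)$ for $t<0$ and $e^{-tA}(v(0)-\xi)$ for $t\ge0$ belongs to $X_\mu$ and solves \eqref{back}. It is thus equal to $u_\xi$, and $v(0)=\xi+\theta(\xi)$.

Finally, choose $\gamma\in(1,2]$ with $\gamma\mu<\mu_{K+1}$, so that $\Gamma_{\gamma\mu}=\Gamma_\mu$. By \eqref{fdelta},
\[
\|f_\delta[u_\xi(t)]\|_Y\lesssim\|u_\xi(t)\|_X^\gamma\lesssim e^{-\gamma\mu t}\|\xi\|_X^\gamma.
\]
Lemma \ref{linear} with $\nu=\gamma\mu$ now bounds \eqref{theta} as claimed.
\end{proof}

All norms on $E_c$ are equivalent. Hence the Lipschitz bound on $\theta$ implies
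\begin{equation}\label{onM}
\|g-\hat g\|_X\lesssim\|P_c(g-\hat g)\|\le\|g-\hat g\|\qquad\text{for }g,\hat g\in\M.
\end{equation}
As $0\in\M$, we may in particular take $\hat g=0$.

\begin{proposition}[Approximating solution]\label{track}
Let $b$ solve \eqref{TE} on $[0,\infty)$, and set $b(t)=0$ for $t<0$. There is exactly one slow solution $v$ with $\sup_{t\ge0}e^{\mu t}\|v(t)-b(t)\|_X<\infty$. It satisfies $\|v-b\|_{X_\mu}\le2\|b(0)\|_X$.
\end{proposition}

\begin{proof}
The function $b$ solves \eqref{TE} with jump $b(0)$. So $v$ has the required properties if and only if $u=v-b$ lies in $X_\mu$ and solves $\partial_tu+Au=f_\delta[b+u]-f_\delta[b]$ with jump $-b(0)$. Apply Lemma \ref{fixed} with $I=\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{manifolds}]
By Proposition \ref{center} and \eqref{chain}, the map $\theta$ is Lipschitz into $H$, with $\theta(0)=0$ and $D\theta(0)=0$. By \eqref{onM}, we can choose $\eps$ so that $\|g\|_X\le\delta'$ on $W^c_{loc}=\{g\in\M:\|g\|_H\le\eps\}$. For a slow solution $v$ with $v(0)=g\in W^c_{loc}$, Lemma \ref{forward} and \eqref{onM} then give
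\begin{equation}\label{same}
S^t(g)=v(t)\in\M\quad\text{and}\quad\|S^t(g)\|_H\lesssim\|g\|_H\qquad\text{for all }t\ge0.
\end{equation}
This proves the first property for small $\eps_0$.

Now let $\|g\|_{W^{1,\infty}}\le\eps_0$ and $b(t)=S^{t+1}(g)$ for $t\ge0$. By Proposition \ref{smoothing}, $\|b(t)\|_X\lesssim\eps_0$. So $b$ solves \eqref{TE} if $\eps_0$ is small. Let $v$ be the slow solution from Proposition \ref{track}, and put $\tilde g=v(-1)\in\M$. Then $\|\tilde g\|_X\le2e^\mu\|b(0)\|_X\lesssim\eps_0$, and thus $\tilde g\in W^c_{loc}$ for small $\eps_0$. By \eqref{same} and \eqref{chain}, for $t\ge1$,
\[
\|S^t(g)-S^t(\tilde g)\|_W\lesssim\|b(t-1)-v(t-1)\|_X\lesssim e^{-\mu t}.
\]

Suppose that $\hat g\in W^c_{loc}$ satisfies the same estimate in $W$, with any constant. Let $\hat v$ be a slow solution with $\hat v(-1)=\hat g$. By \eqref{onM} and \eqref{same},
\[
\|\hat v(t)-v(t)\|_X\lesssim\|S^{t+1}(\hat g)-S^{t+1}(\tilde g)\|_W\lesssim e^{-\mu t}\quad\text{for }t\ge0.
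\]
The uniqueness in Proposition \ref{track} yields $\hat v=v$, and hence $\hat g=\tilde g$.
\end{proof}

\section{Mode-by-mode asymptotics}\label{S6}

The manifolds are not needed for this part.

\begin{proof}[Proof of Theorem \ref{modes}]
Fix $\delta$ as in \eqref{gap} with $\mu=1$, a choice that does not depend on $K$. Let $\eta=\|w_0\|_{W^{1,\infty}}\le\eps_0$ and $b(t)=w(t+1)$ for $t\ge0$. By Proposition \ref{smoothing}, $\|b(t)\|_X\lesssim\eta$. For small $\eps_0$, the function $b$ therefore solves both \eqref{PE} and \eqref{TE}. By \eqref{stable}, the bound
\begin{equation}\label{boot}
\|f[b(t)]\|_Y\lesssim\eta\,e^{-\nu t}\quad\text{for }t\ge0
\end{equation}
holds with $\nu=1/3$.

Suppose that \eqref{boot} holds for some $\nu>0$ that is not an eigenvalue, and let $u=\Gamma_\nu*(\one_{[0,\infty)}f[b])$. By Lemma \ref{linear}, $\|u(t)\|_X\lesssim\eta e^{-\nu t}$, and
\[
b(t)=e^{-tA}x+u(t)\quad\text{for }t\ge0,\qquad\text{where }x=b(0)-u(0),\quad\|x\|_X\lesssim\eta.
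\]
If $k\le K$ and $\mu_k<\nu$, then \eqref{inactive} gives $\Pi_kx=\lim_{t\to\infty}e^{\mu_kt}\Pi_k(b(t)-u(t))=0$. Thus $x$ contains no mode with eigenvalue below $\min\{\nu,\mu_{K+1}\}$, and
\[
\|b(t)\|_X\lesssim\eta\,e^{-\min\{\nu,\mu_{K+1}\}t}.
\]
If $\nu<\mu_{K+1}$, this and \eqref{fdelta} imply \eqref{boot} with $2\nu$ in place of $\nu$.

None of the numbers $2^i/3$ is an integer, so none is an eigenvalue. After finitely many steps we therefore reach $\nu>\mu_{K+1}$, and then $\|b(t)\|_X\lesssim\eta e^{-\mu_{K+1}t}$. By \eqref{chain}, this proves the theorem for $t\ge1$. For $t\le1$, it follows from \eqref{lip}.
\end{proof}

\appendix
\section{Inequalities}

\begin{proof}[Proof of \eqref{hardy}]
It suffices to treat $m=0$. Multiply the identity
\[
\nabla\cdot(z\rho^{\sigma+1})=(N+2\sigma+2)\rho^{\sigma+1}-(\sigma+1)\rho^\sigma
\]
by $u^2$ and integrate by parts. With the Cauchy--Schwarz inequality, this gives
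\[
(\sigma+1)\|u\|_{0,\sigma}^2=\int_B\big((N+2\sigma+2)u+2z\cdot\nabla u\big)\,u\,\rho^{\sigma+1}dz\lesssim\|u\|_{1,\sigma+2}\|u\|_{0,\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{moser}]
The classical Moser inequality states that, for $\sum_i|\alpha_i|\le m$,
\[
\Big\|\prod_i\partial^{\alpha_i}u_i\Big\|_{L^2(B_r)}\lesssim\sum_i\|u_i\|_{H^m(B_r)}\prod_{i'\ne i}\|u_{i'}\|_{L^\infty(B_r)}.
\]
See \cite[Chapter 13, \S3]{T} for the whole space; the case of a ball $B_r=B_r(0)$ follows by extension. By scaling, the constant is uniform in $r\in[\frac12,1]$. Square this inequality and integrate it against $(1-r)^{\sigma-1}dr$ over $[\frac12,1]$. The result is \eqref{moser}, because for $z\in B$,
\[
\int_{1/2}^1\one_{B_r}(z)(1-r)^{\sigma-1}dr=\frac1\sigma\min\{\tfrac12,1-|z|\}^\sigma\sim\rho(z)^\sigma.\qedhere
\]
\end{proof}

\end{document}
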